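\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\V}{\mathbf V}
\newcommand{\gL}{\mathrel{\mathcal L}}
\newcommand{\gR}{\mathrel{\mathcal R}}
\newcommand{\gJ}{\mathrel{\mathcal J}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{corol}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{example}[teo]{Example}

\begin{document}
\title{On the minors and topological minors forced by\\ a pseudovariety of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide endomorphism universality for every pseudovariety $\V$ of finite monoids and every graph class closed under topological minors, except when $\V$ consists of abelian groups. Such a class represents all of $\V$ if and only if it contains all graphs of maximum degree at most $d(\V)$, where $d(\V)\in\{3,4,\dots,\infty\}$ is defined algebraically. Hence a pseudovariety can be represented without some topological minor only if it can be represented with bounded degree. It can be represented without some minor if and only if it consists of abelian groups. The last statement is proved for automorphism groups as well, which extends a theorem of Babai from the class of all groups to every non-abelian pseudovariety. As special cases we answer questions of Babai and Pultr and of Knauer and Puig i Surroca on idempotent, commutative regular, and inverse monoids.
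\end{abstract}

\section{Introduction}

~\hfill Throughout, only finite graphs, groups and monoids occur.

\medskip

By a theorem of Frucht~\cite{F49}, cubic graphs realize all groups as automorphism groups, and Hell and Ne\v set\v ril~\cite{HN73} show that they also realize all groups as endomorphism monoids. Hedrl\'in and Pultr~\cite{HP65} prove that an arbitrary monoid is isomorphic to $\End(G)$ for some graph $G$. One can take $G$ from a fixed class of bounded expansion~\cite{NO17}, or take it to be regular~\cite{KP25}. Two classical results limit how sparse these graphs can be. Babai~\cite{B74} shows that representing all groups requires all minors, and Babai and Pultr~\cite{BP80} show that representing all monoids requires all topological minors.

This leads to the question of which algebraic features are responsible. Call a graph class $\mathcal G$ \emph{$\End$-universal} for a class of monoids if each of these monoids is isomorphic to $\End(G)$ for some $G\in\mathcal G$. Babai and Pultr~\cite[Problem 1.4]{BP80} raise the question for lattices (commutative idempotent monoids) and for idempotent monoids. Knauer and Puig i Surroca~\cite{KP} prove that subcubic graphs are $\End$-universal for lattices, that lattices require all minors, and that completely regular monoids require all topological minors. They ask whether bounded degree suffices for idempotent, for commutative regular, and for inverse monoids. For groups, the strongest structural result is due to Grohe, Schweitzer and Wiebking~\cite{GSW}: automorphism groups in a class excluding a minor are built by extensions from abelian groups, symmetric groups and groups of bounded order. This description places no restriction on solvable groups.

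Here we treat the question for all pseudovarieties at once. A \emph{pseudovariety} is a class of monoids closed under submonoids, homomorphic images and finite direct products. These are the standard classes of finite semigroup theory~\cite{A94,RS09}.

The answer involves two quantities. A subset $C$ of a monoid $M$ is \emph{primitive} if the submonoid $\{m\in M\mid mC\subseteq C\}$, acting on $C$ by left multiplication, preserves no equivalence relation other than equality and $C\times C$. For a simple group $S$, possibly of prime order, $\mu(S)$ is the least index of a proper subgroup. Let $s(\V)$ be the supremum of the sizes of primitive subsets of members of $\V$ and of the numbers $\mu(S)$ for simple groups $S\in\V$. Set
\[
d(\V)=\begin{cases}3&\text{if $\V$ consists of groups,}\\ s(\V)+1&\text{otherwise.}\end{cases}
\]
Every set of two elements is primitive, so $d(\V)\ge3$.

\begin{teo}\label{teo:main}
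Let $\V$ be a pseudovariety that does not consist of abelian groups. A graph class closed under topological minors is $\End$-universal for $\V$ if and only if it contains every graph of maximum degree at most $d(\V)$.
\end{teo}

Say that a monoid $M$ \emph{forces} a graph $Y$ if every graph $G$ with $\End(G)\cong M$ contains a subdivision of $Y$. Thus the graphs forced by members of $\V$ are exactly those of maximum degree at most $d(\V)$, and there is no other obstruction.

\begin{corol}\label{cor:hierarchy}
Let $\V$ be any pseudovariety.
\begin{enumerate}[(i)]
\item Some class excluding a topological minor is $\End$-universal for $\V$ if and only if some class of bounded degree is, and this happens if and only if $d(\V)<\infty$.
\item Some class excluding a minor is $\End$-universal for $\V$ if and only if the class of planar graphs is, and this happens if and only if $\V$ consists of abelian groups.
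\end{enumerate}
\end{corol}

For groups we prove a stronger statement, which involves only automorphisms. It extends Babai's theorem to, for instance, $2$-groups of class two and metabelian groups of exponent six.

\begin{teo}\label{teo:groups}
Let $\V$ be a pseudovariety containing a non-abelian group. For every $t$ there is a group $\Gamma\in\V$ such that every graph $G$ with $\Aut(G)\cong\Gamma$ has a $K_t$ minor.
\end{teo}

The following values of $d$ are obtained in Section~\ref{sec:class}.
\begin{center}
\begin{tabular}{lc}
pseudovariety & $d$\\\hline
lattices; idempotent monoids; $\mathcal J$-, $\mathcal R$- or $\mathcal L$-trivial monoids & $3$\\
commutative monoids whose subgroups are $p$-groups & $p+1$\\
commutative regular monoids; aperiodic monoids & $\infty$\\
completely regular monoids with metabelian subgroups of exponent dividing $6$ & $\infty$
\end{tabular}
\end{center}
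In particular, the question of Babai and Pultr on idempotent monoids has a positive answer. The questions on commutative regular and on inverse monoids have negative answers, even with ``excluding a topological minor'' in place of ``bounded degree'' (Corollary~\ref{cor:inverse}).

Section~\ref{sec:upper} constructs the representing graphs. Section~\ref{sec:top} forces topological minors when $\V$ contains a monoid that is not a group, and Section~\ref{sec:minor} proves Theorem~\ref{teo:groups}. These three sections are independent of each other.

\section{Preliminaries}

Graphs are simple, and we identify a vertex set with the subgraph it induces. Maps and monoids act on the left. The \emph{support} $\supp(g)$ of an automorphism is the set of vertices it moves. We use two standard facts~\cite{D17}: $K_{t,t}$ has a $K_t$ minor, and a graph with a $K_t$ minor contains a subdivision of every subcubic graph on $t$ vertices.

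\begin{lemma}\label{lem:switch}
Let $\varphi,\psi\in\End(G)$ and let $W$ be a union of components of $\{v\mid\varphi v\ne\psi v\}$. The map that equals $\varphi$ on $W$ and $\psi$ elsewhere is an endomorphism.
\end{lemma}
\begin{proof}
It agrees with $\varphi$ on every edge that meets $W$, and with $\psi$ on every other edge.
\end{proof}

The next lemma is the usual uncrossing of minimum separators, as used for example in~\cite{GSW}.

\begin{lemma}\label{lem:menger}
Let a group act on a graph $G$, and let $X,Y$ be invariant vertex sets. If there are no $k$ disjoint $X$--$Y$ paths, then some invariant set of fewer than $k$ vertices meets all $X$--$Y$ paths.
\end{lemma}
\begin{proof}
Consider the separations $(X',Y')$ with $X\subseteq X'$ and $Y\subseteq Y'$ that minimize $|X'\cap Y'|$. By Menger's theorem the minimum is less than $k$. By submodularity, if $(X',Y')$ and $(X'',Y'')$ are among them, then so is $(X'\cap X'',Y'\cup Y'')$. Combining all of them in this way gives an invariant one.
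\end{proof}

We refer to~\cite[Appendix A]{RS09} for Green's relations $\mathcal L,\mathcal R,\mathcal H,\mathcal J$. We recall that $x\gL y$ means $Mx=My$, that $x\gR y$ means $xM=yM$, and that inside a $\mathcal J$-class every $\mathcal R$-class meets every $\mathcal L$-class. Finite monoids are \emph{stable}: $mx\gJ x$ implies $mx\gL x$, and $xm\gJ x$ implies $xm\gR x$. A \emph{left congruence} is an equivalence relation on $M$ preserved by left multiplication.

The \emph{Brandt monoid} $B_n^1$ consists of the $n\times n$ matrix units $e_{ij}$ together with $0$ and $1$. A \emph{strong orbit} of an $M$-set is a class of the relation $Mx=My$. The following is a form of the well-known description of the pseudovariety $\mathbf{DS}$ by exclusion of $B_2^1$, see~\cite[Section 8.1]{A94}.

\begin{lemma}\label{lem:brandt}
Let $\V$ be a pseudovariety.
\begin{enumerate}[(i)]
\item If $B_2^1\in\V$, then $B_n^1\in\V$ for all $n$, and $s(\V)=\infty$.
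\item If $B_2^1\notin\V$, $m\in M\in\V$, and $R$ is a strong orbit of an $M$-set, then $mR\subseteq R$ or $mR\cap R=\varnothing$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In $(B_2^1)^r$ take the identity and the tuples with no entry $1$, and identify all tuples that have an entry $0$. The result is $B_{2^r}^1$, which contains $B_n^1$ for $n\le2^r$. The set $\{0,e_{11},\dots,e_{n1}\}$ is primitive: if $e_{i1}$ is equivalent to another element, then multiplying by $e_{ji}$ shows that every $e_{j1}$ is equivalent to $0$.

(ii) Suppose that $x,y,mx\in R$ and $my\notin R$. Choose $a\in Mm$ with $ax=y$, and $b\in M$ with $by=x$. Then $ay\notin R$. Let $M\times M$ act on $Mx\times Mx$, and collapse the invariant complement of $R\times R$ to a point $\bot$. The element $(a,b)$ acts by $(x,y)\mapsto(y,x)\mapsto\bot$, and $(b,a)$ acts by $(y,x)\mapsto(x,y)\mapsto\bot$. On these three points they generate $B_2^1$, a contradiction.
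\end{proof}

Finally, endomorphisms of an arc-colored digraph are required to preserve the color of each arc. We quote the following combination of~\cite[Lemmas 3.1 and 4.1]{KP}.\footnote{In the blow-up of~\cite[Section 4]{KP} one keeps only those pendant vertices that meet an arc of an original color. This makes all in- and outdegrees positive, as required there.}

\begin{lemma}\label{lem:KP}
Let $k\ge2$, and let $D$ be an arc-colored digraph in which every vertex has indegree and outdegree at most $k$ in each color. Then $\End(D)\cong\End(G)$ for some graph $G$ of maximum degree at most $k+1$.
\end{lemma}

\section{Chains of left congruences and bounded degree}\label{sec:upper}

The main result of this section is the following upper bound.

\begin{teo}\label{teo:upper}
If $2\le k<\infty$ and $s(\V)\le k$, then every $M\in\V$ is the endomorphism monoid of a graph of maximum degree at most $k+1$.
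\end{teo}

A \emph{$k$-chain} is an increasing sequence of equivalence relations in which every class of each relation is a union of at most $k$ classes of the preceding one. We will subdivide the arcs of the Cayley graph of $M$ along such a chain.

\begin{lemma}\label{lem:chain}
Under the assumptions of Theorem~\ref{teo:upper}, there is a $k$-chain of left congruences on $M$ from equality to $M\times M$.
\end{lemma}
\begin{proof}
Let $L$ be an $\mathcal L$-class and $T=\{m\mid mL\subseteq L\}$. By Lemma~\ref{lem:brandt}, $mL\cap L=\varnothing$ for $m\notin T$. It suffices to find, for each $L$, a $k$-chain of $T$-invariant relations on $L$ from equality to $L\times L$. Indeed, list the $\mathcal L$-classes so that each $I_j=L_1\cup\dots\cup L_j$ is a left ideal. An invariant relation on $L_j$ extends to a left congruence in which $I_{j-1}$ is one class and the elements outside $I_j$ are singletons. We run through the chain on $L_j$, merge the two classes $I_{j-1}$ and $L_j$, and proceed to $L_{j+1}$.

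\emph{From equality to $\mathcal H$.} The right multiplications by elements $u$ with $Lu\subseteq L$ form a group $\Sigma$ of permutations of $L$, the Sch\"utzenberger group. It acts freely, its orbits are the $\mathcal H$-classes in $L$, and it commutes with $T$, see~\cite[Appendix A]{RS09}. It is a quotient of a submonoid of $M$, so $\Sigma\in\V$. Each non-trivial subgroup of $\Sigma$ has a simple quotient in $\V$, and hence a proper subgroup of index at most $k$. So there is a chain of subgroups from $1$ to $\Sigma$ with all indices at most $k$. Their orbit partitions form the first part of the chain.

\emph{From $\mathcal H$ to $L\times L$.} Take any maximal chain of $T$-invariant relations between these two. Let $\alpha\subsetneq\beta$ be consecutive in it, and let $C\subseteq L/\alpha$ be a class of $\beta$. We must show that $|C|\le k$.

Let $a,b\in C$ be distinct. The $T$-invariant relation on $L/\alpha$ generated by $(a,b)$ is $\beta$. Hence any two elements of $C$ are linked by a sequence of pairs $\{ma,mb\}\subseteq C$ with $m\in T$. Each such $m$ maps the class $C$ into itself. Therefore $\{m\in T\mid mC\subseteq C\}$ preserves no non-trivial relation on $C$. It remains to embed $L/\alpha$ in a member of $\V$, compatibly with the action of $T$, since $C$ then becomes a primitive subset.

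Let $J$ be the $\mathcal J$-class containing $L$, and let $I$ be the ideal $\{y\mid J\not\subseteq MyM\}$. Define a relation $\sim$ on $M$ as follows. For each class of $\alpha$, the union of the $\mathcal R$-classes meeting it is a class of $\sim$. These sets partition $J$, because $\alpha$ contains $\mathcal H$. The set $I$ is one class, if non-empty, and the remaining elements are singletons.

This is a left congruence. To see it, let $y\gR c$ and $y'\gR c'$ with $(c,c')\in\alpha$, so that $my\gR mc$ and $my'\gR mc'$. If $m\in T$, then $(mc,mc')\in\alpha$. Otherwise all four products lie in $I$, by stability.

Let $\overline M\in\V$ be the monoid of transformations of $M/{\sim}$ induced by $M$. If $c,c'\in L$ have the same image in $\overline M$, then $c\sim c'$, so $(c,c')\in\alpha$. Conversely, let $(c,c')\in\alpha$ and $m\in M$. Since $cm\gL c'm$, these two elements are both in $I$ or both in $J$. In the second case $cm\gR c$ and $c'm\gR c'$. In either case $cm\sim c'm$. So the image of $L$ in $\overline M$ is a copy of $L/\alpha$.
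\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:upper}]
Let $\theta_0\subseteq\dots\subseteq\theta_r$, with $r\ge1$, be given by Lemma~\ref{lem:chain}. For $c\in M$ let $\kappa_c$ be the left congruence $\{(a,b)\mid ac=bc\}$. Then the relations $\theta_i\cap\kappa_c$ form a $k$-chain from equality to $\kappa_c$.

Define an arc-colored digraph $D$ whose vertex set is the disjoint union of $M$ and the sets $M/(\theta_i\cap\kappa_c)$ for $c\in M$ and $1\le i\le r$. Write $[a]_{c,i}$ for the class of $a$ in the last set. For all $a,c\in M$ add the arcs
\[
a\to[a]_{c,1}\to\dots\to[a]_{c,r}\to ac,
\]
with colors $(c,1),\dots,(c,r+1)$ in this order. In each color, outdegrees are at most $1$ and indegrees are at most $k$.

Left multiplications give distinct endomorphisms of $D$. Conversely, an endomorphism $\varphi$ preserves $M$, which is the set of tails of the arcs of color $(c,1)$. Following the displayed walk gives $\varphi([a]_{c,i})=[\varphi(a)]_{c,i}$ and $\varphi(ac)=\varphi(a)c$. So $\varphi$ is left multiplication by $\varphi(1)$. Thus $\End(D)\cong M$, and Lemma~\ref{lem:KP} applies.
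\end{proof}

We also record the easy abelian case.

\begin{prop}\label{prop:abelian}
Every abelian group is the endomorphism monoid of a planar graph.
\end{prop}
\begin{proof}
For the trivial group take $K_1$. The group $\mathbb Z_{n_1}\times\dots\times\mathbb Z_{n_r}$ with all $n_i\ge2$ is the endomorphism monoid of a disjoint union of directed cycles of lengths $n_i$, each in its own color. The \v s\'ip-product of~\cite[Proposition 3.6]{KP} turns this digraph into a graph with the same monoid. It replaces every arc by a plane subdivision of $K_4$ attached at two vertices of its outer face, so the result is planar.
\end{proof}

\section{Forcing a topological minor}\label{sec:top}

In this section we show that Theorem~\ref{teo:upper} cannot be improved, in the following strong sense.

\begin{teo}\label{teo:lower}
Let $\V$ be a pseudovariety containing a monoid that is not a group. Every graph of maximum degree at most $s(\V)+1$ is forced by a member of $\V$.
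\end{teo}

Such a $\V$ contains an idempotent other than $1$ in one of its members, and hence contains the two-element lattice. So it contains every lattice $\Lambda$, viewed as the monoid $(\Lambda,\wedge)$. With $M$ it contains the monoid $M^0$ obtained by adjoining a zero, which is a quotient of $\{0,1\}\times M$. It also contains the monoid
\[
M[\Lambda]=(\Lambda\times M)\big/(\{\hat0\}\times M),
\]
in which the ideal $\{\hat0\}\times M$ is collapsed to one element. We will use $M$ to produce branch vertices of large degree, and $\Lambda$ to connect them.

\subsection{Spreading sets}

\begin{defi}\label{def:spread}
Let $k\ge2$. A subset $C$ of a monoid $M$ is \emph{$k$-spreading} if one of the following holds:
\begin{enumerate}[(a)]
\item $C$ is a non-trivial group of units of $M$ with no proper subgroup of index less than $k$;
\item $|C|\ge k$, and whenever $cv=c'w$ for distinct $c,c'\in C$ and points $v,w$ of an $M$-set, we have $|Cv|=1$.
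\end{enumerate}
\end{defi}

Call a point $v$ of an $M$-set \emph{mobile} if $|Cv|\ge2$. In both cases the definition gives:
\begin{equation}\label{eq:mobile}
\text{if $v$ is mobile and $w$ is not, then }Cv\cap Cw=\varnothing.
\end{equation}

\begin{lemma}\label{lem:spread}
Let $\V$ be as in Theorem~\ref{teo:lower}, and let $k$ be an integer with $3\le k\le s(\V)$. Then some member of $\V$ has a zero and a $k$-spreading subset.
\end{lemma}
\begin{proof}
If $B_2^1\in\V$, take $C=\{e_{11},\dots,e_{k1}\}\subseteq B_k^1$. If $e_{i1}v=e_{j1}w$ with $i\ne j$, then multiplying by $e_{li}$ gives $e_{l1}v=0w$ for all $l$. So (b) holds. If $\V$ contains a simple group $S$ with $\mu(S)\ge k$, then $S\subseteq S^0$ satisfies (a).

In the remaining case some $M\in\V$ has a primitive subset $C$ with $|C|\ge k$, and we may adjoin a zero to $M$. Let $T=\{m\mid mC\subseteq C\}$. Choose $x\in C$ with $Tx$ maximal, and let $R$ be its strong orbit under $T$. Then $C\setminus R$ is $T$-invariant, and by Lemma~\ref{lem:brandt}(ii) so is the partition $\{R,C\setminus R\}$. As $|C|\ge3$, primitivity gives $R=C$. That is, $Tc=C$ for all $c\in C$.

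Suppose that the $T$-set $C$ has an automorphism $\sigma$ of prime order $p$. The orbits of $\sigma$ form an invariant partition, so $\sigma$ is a single $p$-cycle. Then $T$ acts by powers of $\sigma$, and it acts transitively. Hence $\mathbb Z_p\in\V$ with $p=|C|\ge k$, a case already treated.

So the $T$-set $C$ has no automorphism other than the identity. Suppose that $cv=c'w$ with $v$ mobile. Then $Cv=Tcv=Tc'w=Cw$. By primitivity, the non-constant $T$-maps $x\mapsto xv$ and $x\mapsto xw$ are injective on $C$. Having the same image, they differ by an automorphism of $C$ that sends $c$ to $c'$. Thus $c=c'$, and (b) holds.
\end{proof}

\subsection{Connected parts of retracts}

Fix a monoid $M$ with a zero $z$ and a $k$-spreading set $C$, and fix a $(k+1)$-regular graph $Y$. Take as \emph{points} the vertices $y$ of $Y$, its edges $e$, and its incident pairs $(y,e)$. For each incident pair, take the \emph{line} $ye=\{y,e,(y,e)\}$. Two lines share at most one point. So the empty set, the points, the lines and the set of all points form a lattice $\Lambda$ under inclusion.

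Let $G$ be any graph with $\End(G)=M[\Lambda]$. We write $\ell$ for the element $(\ell,1)$, write $m$ for $(\hat1,m)$, and write $o$ for the zero of $M[\Lambda]$. Note that $z\ne o$. The elements $\ell$ are central idempotents, and every element other than $o$ is uniquely of the form $\ell m$ with $\ell\ne o$.

The retract $G_\ell=\ell G$ is the set of vertices fixed by $\ell$. It is invariant under all endomorphisms, and $G_\ell\cap G_{\ell'}=G_{\ell\wedge\ell'}$. Every endomorphism fixes $G_o$ pointwise. By composing with $\ell$, we identify the endomorphisms of $G_\ell$ with $o$ and the elements $\ell'm$ with $o\ne\ell'\le\ell$. For $\ell\ne o$ and $m\in M$ put
\[
U_\ell(m)=\{v\in G_\ell\mid mv\notin G_o\}=\{v\in G_\ell\mid mv\ne ov\}.
\]
This set is non-empty, because $\ell m\ne o$. The idea of obtaining connected sets from differences of retracts comes from~\cite[Section 5.2]{KP}.

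\begin{lemma}\label{lem:connected}
Let $m,m'\in M$.
\begin{enumerate}[(i)]
\item If $\ell$ is a point or a line, then $U_\ell(m)$ is connected.
\item If $p$ is a point on a line $\ell$, then every component of $\{v\in G_\ell\mid mv\ne m'v\}$ meets $G_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $U_\ell(m)$ splits into non-empty sets $W_1,W_2$ with no edge between them. By Lemma~\ref{lem:switch}, the map $h_i$ that equals $m$ on $W_i$ and $o$ elsewhere is an endomorphism of $G_\ell$. Write $h_i=\ell_im_i$ with $o\ne\ell_i\le\ell$.

Suppose that a point $p$ lies below both $\ell_1$ and $\ell_2$. Each $v\in G_p$ satisfies $h_iv\in G_o$ for some $i$, and so $zv=zh_iv\in G_o$. This contradicts $U_p(z)\ne\varnothing$. Hence $\ell_1,\ell_2$ are distinct points and $\ell$ is a line. Let $p$ be its third point and $v\in U_p(m)$. Then $v\in W_i$ for some $i$, so $mv=h_iv\in G_p\cap G_{\ell_i}=G_o$, again a contradiction.

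(ii) Suppose that a component $W$ misses $G_p$. Let $h$ be the endomorphism of $G_\ell$ that equals $m'$ on $W$ and $m$ elsewhere. Since $zh=z\ell$, we have $h=\ell m''$ for some $m''\in M$. Since $hp=mp$, we have $m''=m$. But $h$ differs from $m$ on $W$.
\end{proof}

In particular, for each point $p$ the set $P_p=G_p\setminus G_o=U_p(1)$ is connected. These sets are pairwise disjoint.

\subsection{The branch vertices}

\begin{lemma}\label{lem:fan}
Let $y$ be a vertex of $Y$ with incident edges $e_0,\dots,e_k$, and let $\ell_i=ye_i$. There are a vertex $x\in P_y$ and paths $R_0,\dots,R_k$ in $\bigcup_iG_{\ell_i}\setminus G_o$ that start at $x$ and are otherwise disjoint, such that $R_i$ ends in $P_{e_i}$ and has no other vertex in $P_{e_0}\cup\dots\cup P_{e_k}$.
\end{lemma}
\begin{proof}
Fix $c\in C$. The elements $yc'$ with $c'\in C$ are distinct, so $G_y$ contains a mobile vertex. By \eqref{eq:mobile}, $Cv$ misses $G_o$ whenever $v$ is mobile. So all mobile vertices of $G_y$ lie in $U_y(c)$.

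Choose $v_0\in zU_y(z)$. It lies in $P_y$ and is fixed by $M$, so it is an immobile vertex of $U_y(c)$. By Lemma~\ref{lem:connected}(i) there is a path in $U_y(c)$ from $v_0$ to a mobile vertex. Let $u'$ be its first mobile vertex, let $u$ be the preceding vertex, and put $x=cu$. Since $Cu=\{x\}$, the vertex $x$ is adjacent to all of $Cu'$.

Applying $c$ to the part of this path from $v_0$ to $u$ gives a walk in $P_y$ from $v_0$ to $x$. Applying $z$ to a path in $U_{\ell_0}(z)$ from $v_0$ to $U_{e_0}(z)$ gives a walk in $G_{\ell_0}\setminus G_o$ from $v_0$ to $P_{e_0}$. From these two walks we extract a path $R_0$ from $x$ to $P_{e_0}$. All its vertices have the form $cw$ with $w$ immobile.

For $1\le i\le k$, Lemma~\ref{lem:connected}(ii) gives a path $Q_i$ of mobile vertices in $G_{\ell_i}$ from $u'$ to $G_{e_i}$. We stop it at its first vertex in $G_{e_i}$. For each $c'\in C$, the walk $c'Q_i$ leads from a neighbor of $x$ to $P_{e_i}$ inside $G_{\ell_i}$. By \eqref{eq:mobile} it avoids $G_o$ and $R_0$. It also avoids $P_{e_j}$ for $j\ne i$, because $\ell_i\wedge e_j=o$.

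In case (b) of Definition~\ref{def:spread}, choose distinct $c_1,\dots,c_k\in C$. The walks $c_iQ_i$ are pairwise disjoint, and they yield $R_1,\dots,R_k$.

In case (a), $C$ acts by automorphisms and the orbit of a mobile vertex has size at least $k$. Take the union of the paths $c'Q_i$ for $c'\in C$ and $1\le i\le k$. For each $i$, identify the last vertices of the paths $c'Q_i$ to a single vertex $t_i$. The group $C$ acts on the resulting graph. An invariant set of fewer than $k$ vertices can contain only vertices $t_j$, so it misses some $t_i$, and then it misses $Q_i$. By Lemma~\ref{lem:menger} there are $k$ disjoint paths from $Cu'$ to $\{t_1,\dots,t_k\}$. Read in $G$ and extended to $x$, they are $R_1,\dots,R_k$.
\end{proof}

\begin{prop}\label{prop:force}
If a monoid $M$ has a zero and a $k$-spreading subset, then every graph of maximum degree at most $k+1$ is forced by $M[\Lambda]$ for some lattice $\Lambda$.
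\end{prop}
\begin{proof}
Such a graph is a subgraph of a $(k+1)$-regular graph $Y$. Take $\Lambda$ and $G$ as above, and apply Lemma~\ref{lem:fan} at every vertex of $Y$. For $y\ne y'$, the intersection $G_{ye}\cap G_{y'e'}$ equals $G_e$ if $e=e'$, and $G_o$ otherwise. Moreover, $G_{ye}$ misses $P_{e'}$ for $e'\ne e$. Hence paths belonging to different vertices can meet only at their last vertices, and only last vertices lie in the sets $P_e$. For each edge $e$, exactly two of the paths end in the connected set $P_e$. Joining their ends inside $P_e$ gives a subdivision of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:lower}]
For maximum degree $k+1\ge4$, combine Lemma~\ref{lem:spread} and Proposition~\ref{prop:force}. By~\cite[Section 5.2]{KP}, for every $t$ there is a lattice all of whose representing graphs have a $K_t$ minor. So lattices force all subcubic graphs.
\end{proof}

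\section{Forcing a minor with groups}\label{sec:minor}

This section proves Theorem~\ref{teo:groups}. Retracts are no longer available, and we work with supports of automorphisms instead. Fix $t\ge2$. By Mader's theorem~\cite{M67} there is an integer $\delta$ such that every graph on $n$ vertices without a $K_t$ minor has at most $\delta n$ edges. Put $f=4\delta^2$.

\subsection{Small orbits of $p$-groups}

Contracting one edge orbit at a time goes back to Babai~\cite{B74}. Disjoint connected sets meeting all color classes of a stable coloring are used by Grohe, Neuen and Wiebking~\cite{GNW}. For $p$-groups such sets can be balanced exactly, and this lets us count generators.

\begin{lemma}\label{lem:orbit}
Let a $p$-group $\Gamma$ act on a connected graph $G$, and let $Z$ be a smallest vertex orbit.
\begin{enumerate}[(i)]
\item $V(G)$ can be partitioned into $|Z|$ connected sets, each of which meets every orbit.
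\item If $G$ has no $K_t$ minor, then some subgroup of $\Gamma$ with at most $f$ generators is transitive on $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G_0$ be the edgeless graph on $Z$. List the edge orbits as $E_1,E_2,\dots$, and let $G_j$ arise from $G_{j-1}$ by adding the edges of $E_j$ and their ends. As $G$ is connected, we can choose the list so that at each step either all ends of $E_j$ lie in $G_{j-1}$, or $E_j$ joins an orbit of $G_{j-1}$ to one new orbit $O$.

(i) We label the vertices by elements of $Z$, beginning with each $z\in Z$ labeled by itself. We maintain that the vertices of $G_j$ with a given label are connected in $G_j$, and that all labels occur equally often in each orbit of $G_j$.

Suppose that step $j$ adds an orbit $O$. For $y\in O$ and $z\in Z$, let $w(y,z)$ be the proportion of the $E_j$-edges at $y$ whose other end has label $z$. Then $\sum_zw(y,z)=1$. Since $E_j$ is biregular, $\sum_yw(y,z)=|O|/|Z|$. This is an integer, because both sizes are powers of $p$ and $|O|\ge|Z|$. By the integrality theorem for flows, we can give each $y$ a label $z$ with $w(y,z)>0$ so that each label is used $|O|/|Z|$ times. This completes the step.

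(ii) Every component of $G_j$ meets $Z$, so $\Gamma$ is transitive on these components. Let $H_j$ be the graph whose vertices are the components of $G_{j-1}$, two of them being adjacent if they are joined by an edge of $E_j$ or by two such edges through a new vertex. It is regular, say of degree $r_j$, and its components correspond to those of $G_j$.

Fix $z_0\in Z$. For each $j$, choose $r_j$ elements of $\Gamma$ that map the component of $z_0$ in $G_{j-1}$ to its $r_j$ neighbors in $H_j$. By induction on $j$, the elements chosen up to step $j$ generate a group that can move $z_0$ to any vertex of $Z$ in its component of $G_j$. It remains to show that $\sum_jr_j\le f$.

Consider a step with $r_j>0$. If it adds no vertex, put $q_j=2$. Then $H_j$ is a minor of $G$, so $r_j\le\delta q_j$. Otherwise each new vertex is adjacent in $G_j$ to the same number $q_j\ge2$ of components of $G_{j-1}$. Contract these components, and contract each new vertex into a uniformly random one of its $q_j$ neighboring components. Each edge of $H_j$ appears in the resulting minor with probability at least $2/q_j$. So again $r_j\le\delta q_j$.

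Let $F$ be the minor of $G$ on $Z$ obtained by contracting the label classes. Assign an edge of $F$ to step $j$ if its ends lie in the same component of $G_j$ but not of $G_{j-1}$. Every label occurs on a new vertex of step $j$ or, if there is none, on an end of an edge of $E_j$. Hence, when $r_j>0$, every vertex of $F$ is incident with at least $q_j-1$ edges assigned to step $j$. Summing over these steps gives $\sum(q_j-1)\le2\delta$. Therefore $\sum r_j\le2\delta\sum(q_j-1)\le f$.
\end{proof}

\begin{prop}\label{prop:pgroup}
Let $\Gamma$ be a $p$-group of exponent at most $r$ whose commutator subgroup $\Gamma'$ has order $p$. If $\Gamma=\Aut(G)$ and $G$ has no $K_t$ minor, then $\Gamma$ has an abelian subgroup of index at most $p^3r^f$.
\end{prop}
\begin{proof}
Let $g$ generate $\Gamma'$; it is central. Let $D$ be a component of $\supp(g)$. By Lemma~\ref{lem:switch}, the permutation $h$ that equals $g$ on $\langle g\rangle D$ and fixes all other vertices lies in $\Gamma$. It has at most $p$ conjugates, since $|\Gamma'|=p$. The support of each conjugate consists of at most $p$ components of $\supp(g)$. Hence $D$ has at most $p^2$ translates.

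A subgroup of $\Gamma$ with at most $f$ generators has order at most $pr^f$. By Lemma~\ref{lem:orbit}(ii), applied to the stabilizer of $D$, some $v\in D$ therefore has a $\Gamma$-orbit of size at most $p^3r^f$. Since $g$ moves $v$, the stabilizer $\Gamma_v$ meets $\Gamma'$ trivially. So it is abelian.
\end{proof}

\subsection{Elementary abelian Sylow subgroups}

In this subsection, $G$ is a graph without a $K_t$ minor, and $A\cong\mathbb Z_p^n$ is a Sylow $p$-subgroup of $\Aut(G)$. We first bound the orbits of $A$. We then bound $n$ under an additional assumption.

\begin{lemma}\label{lem:bounded}
There is an integer $b$, depending only on $p$ and $t$, such that all $A$-orbits have size at most $p^b$.
\end{lemma}
\begin{proof}
Put $c_0=p^{f+1}$, and let $X$ be the set of vertices whose orbit has size at most $c_0$.

\medskip\noindent\textbf{Claim.} If a vertex set $F$ meets every path from a vertex $v$ to $X$, then each $a\in A$ that fixes $F$ pointwise also fixes $v$.

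\smallskip\noindent\textit{Proof of the Claim.}
It suffices to show that every component $D$ of $\supp(a)$ meets $X$. Let $a_D$ be the automorphism that equals $a$ on $\langle a\rangle D$ and fixes all other vertices. As $D$ varies, these automorphisms generate an abelian $p$-group normalized by $A$. Since $A$ is a Sylow subgroup, they all lie in $A$. So $A$ preserves $\supp(a_D)=\langle a\rangle D$, and $D$ has at most $p$ translates. By Lemma~\ref{lem:orbit}(ii), the stabilizer of $D$ has an orbit of size at most $p^f$ in $D$. This orbit lies in $X$.\hfill$\blacksquare$

\medskip
Put $c=tp^fc_0$, and let $v$ be a vertex with $|Av|>c^t$. Let $D$ be the component containing $v$ of the set of vertices whose orbit has size greater than $c$, and let $B$ be the stabilizer of $D$ in $A$. We show that
\begin{equation}\label{eq:index}
tc_0<[A:B]<tc^t.
\end{equation}
By Lemma~\ref{lem:orbit}(ii), some vertex of $D$ has a $B$-orbit of size at most $p^f$, and this gives the first inequality. The neighbors of $D$ outside $D$ have orbits of size at most $c$, and they meet every path from $v$ to $X$. By the Claim and $|Av|>c^t$, there are at least $t$ of them. The subgroup fixing $t$ chosen neighbors has index at most $c^t$. It moves $D$ to fewer than $t$ translates, since otherwise there is a $K_{t,t}$ minor. This gives the second inequality.

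Let $C$ be a complement of $B$ in $A$. The sets $aD$ with $a\in C$ are pairwise disjoint, and their union is $AD$. Let $G/C$ be the graph of $C$-orbits, where two orbits are adjacent if an edge of $G$ joins them. Put $\tau=t2^{|C|}$.

Suppose that $G/C$ has $\tau$ disjoint paths from the image of $D$ to the image of $X$, each meeting the image of $D$ only in its first vertex. Lift them to paths of $G$ that start in $D$, and delete the first vertices. We obtain non-empty paths $P_i$ ending in vertices $x_i\in X$, and the sets $CP_i$ are disjoint from each other and from $AD$. Some $t$ of the $x_i$ have the same stabilizer $C'$ in $C$, and $|C'|\ge|C|/c_0>t$ by \eqref{eq:index}. For these $i$, the set $C'P_i$ is connected through $x_i$, and it is adjacent to $aD$ for every $a\in C'$. This is a $K_{t,t}$ minor, a contradiction.

So Lemma~\ref{lem:menger}, applied to the action of $A$ on $G/C$, gives an $A$-invariant set $F\subseteq V(G)$ of size less than $\tau|C|$ that meets every path from $D$ to $X$. By the Claim, $|Av|\le|F|!$. By \eqref{eq:index} this is bounded in terms of $p$ and $t$.
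\end{proof}

\begin{prop}\label{prop:sylow}
Suppose that every subgroup of index $p$ in $A$ contains the stabilizer in $A$ of some vertex. Then $n$ is bounded in terms of $p$ and $t$.
\end{prop}
\begin{proof}
Let $Q=G/A$ be the graph of $A$-orbits. All vertices of an orbit $u$ have the same stabilizer $A_u$, of index at most $p^b$. For $X\subseteq V(Q)$ put $A_X=\bigcap_{u\in X}A_u$, with $A_\varnothing=A$.

Call a family $(a_u)_{u\in V(Q)}$ of elements of $A$ \emph{compatible} on an edge $uw$ if $a_u^{-1}a_w\in A_uA_w$. Call a spanning subgraph of $Q$ \emph{binding} if, for every family compatible on all its edges, some $a\in A$ satisfies $a^{-1}a_u\in A_u$ for all $u$.

The graph $Q$ itself is binding. Indeed, the permutation that acts as $a_u$ on each orbit $u$ agrees on any two adjacent orbits with a single element of $A$, so it is an automorphism. It commutes with $A$ and its order divides $p$, so it lies in $A$. Let $Q'$ be a binding subgraph with a minimal set of edges.

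\medskip\noindent\textit{Step 1: every tree-decomposition of $Q'$ has a bag of size at least $n/b$.}
Let $(X,Y)$ be a separation of $Q'$. Every subgroup of index $p$ contains $A_X$ or $A_Y$. So the dual space of $A$ is the union of the annihilators of $A_X$ and $A_Y$. A vector space is not a union of two proper subspaces, so one of the two groups is trivial, say $A_X=1$. For $a\in A_{X\cap Y}$, the family that equals $1$ on $X$ and $a$ on $Y\setminus X$ is compatible on all edges of $Q'$. The element of $A$ that induces it lies in $A_X=1$, and hence $a\in A_Y$. Thus $A_Y=A_{X\cap Y}$.

Given a tree-decomposition, orient each edge of the tree towards a side $X$ of its separation with $A_X=1$. Let $Z$ be the bag of a sink. For each edge at the sink, the far side $Y$ satisfies $A_Y=A_{X\cap Y}\supseteq A_Z$. So $A_Z$ fixes every vertex of $G$. Therefore $A_Z=1$ and $n\le b|Z|$.

\medskip\noindent\textit{Step 2: a homogeneous grid.}
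Put $m=2t$, and suppose that $n$ is large. By Step~1 and the grid theorem~\cite{RS86}, $Q'$ has an $m^{b+1}\times m^{b+1}$ grid minor. For a connected subgraph $S$ of $Q'$, let $\widetilde S$ consist of the vertices and edges of $G$ that project to vertices and edges of $S$. The group $A$ is transitive on the components of $\widetilde S$. Let $B(S)$ be their common stabilizer. It contains $A_u$ for all $u\in V(S)$, so it has index at most $p^b$. Also, $S\subseteq S'$ implies $B(S)\subseteq B(S')$.

Let $j\ge0$ be least such that some connected $W\subseteq Q'$ has an $m^j\times m^j$ grid minor and satisfies $[A:B(W)]\ge p^{b+1-j}$. Then $1\le j\le b+1$. Choose $W$ minimal under inclusion. It is $2$-connected, since a grid minor lies in a single block.

Cutting the grid into squares gives disjoint connected subgraphs $W_{xy}\subseteq W$, for $1\le x,y\le m$. Each has an $m^{j-1}\times m^{j-1}$ grid minor, and horizontally or vertically consecutive ones are joined by an edge of $W$. The choice of $j$ gives $[A:B(W_{xy})]\le p^{b+1-j}$. Hence $B(W_{xy})=B(W)$ for all $x,y$. Call this group $B$.

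Fix a component $G^*$ of $\widetilde W$. The $B$-orbits on $G^*$ are its non-empty intersections with the $A$-orbits. Let $G_{xy}=G^*\cap\widetilde W_{xy}$. The group $B$ permutes the components of $G_{xy}$ transitively and stabilizes each of them, so $G_{xy}$ is connected.

\medskip\noindent\textit{Step 3: crossings.}
We claim that $B$ fixes no vertex of $G^*$. Otherwise $A_u=B$ for some $u\in V(W)$. Take an edge $uw$ of $W$ and a cycle of $W$ through it. If a family is compatible on the other edges of this cycle, then $a_u^{-1}a_w\in B=A_u$, so it is compatible on $uw$ as well. Then $Q'-uw$ is binding, contrary to the choice of $Q'$.

Therefore Lemma~\ref{lem:orbit}(i) partitions $G_{xy}$ into at least two connected sets, each meeting every $B$-orbit in $G_{xy}$. Choose two adjacent ones, $R_{xy}$ and $C_{xy}$. For even $y$ and even $x$ define
\[
R_y=\bigcup_{i\text{ odd}}G_{iy}\cup\bigcup_{i\text{ even}}R_{iy},\qquad
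C_x=\bigcup_{i\text{ odd}}G_{xi}\cup\bigcup_{i\text{ even}}C_{xi}.
\]
If an edge $uw$ of $W$ joins $W_{iy}$ to $W_{i\pm1,y}$ with $i$ even, then $R_{iy}$ contains a vertex of the orbit $u$, and this vertex has a neighbor in $G_{i\pm1,y}$. So $R_y$ is connected, and likewise $C_x$ is. These $2t$ sets are disjoint, and each $R_y$ is adjacent to each $C_x$. This is a $K_{t,t}$ minor, a contradiction.
\end{proof}

\subsection{The groups}

\begin{proof}[Proof of Theorem~\ref{teo:groups}]
Let $\Gamma_0$ be a non-abelian group of least order in $\V$. All its proper subgroups and proper quotients are abelian. Let $n$ be large.

\medskip\noindent\textit{Case 1: $\Gamma_0$ is a $p$-group.}
Its quotient by a central subgroup of order $p$ is abelian, so $|\Gamma_0'|=p$. Let $\Gamma\in\V$ be the quotient of $\Gamma_0^n$ by the central subgroup $\{(x_i)\in(\Gamma_0')^n\mid\prod x_i=1\}$. Then $|\Gamma'|=p$, and the exponent of $\Gamma$ is at most $|\Gamma_0|$. Commutation induces an alternating form on the $\mathbb F_p$-space $\Gamma/\Gamma'\Gamma^p$. It has rank at least $2n$, since it comes from an orthogonal sum of $n$ non-zero forms. Abelian subgroups have totally isotropic image, and therefore index at least $p^n$. Proposition~\ref{prop:pgroup} now applies.

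\medskip\noindent\textit{Case 2: $\Gamma_0$ does not have prime power order.}
By the classification of minimal non-abelian groups due to Miller and Moreno~\cite{MM03}, $\Gamma_0=N\rtimes\langle g\rangle$. Here $N$ is an elementary abelian $q$-group, $g$ has order a power of a prime $p\ne q$ and acts irreducibly and non-trivially on $N$, and $g^p$ is central. The quotient by $\langle g^p\rangle$ is non-abelian, so $g^p=1$. Thus no non-trivial power of $g$ centralizes a non-trivial element of $N$.

Let $A=\mathbb Z_p^n$. For each homomorphism $\chi\colon A\to\mathbb Z_p$, take a copy $N_\chi$ of $N$ on which $a\in A$ acts as $g^{\chi(a)}$. Put
\[
\Gamma=\Big(\prod_\chi N_\chi\Big)\rtimes A.
\]
The map $(x_\chi)a\mapsto(x_\chi g^{\chi(a)})$ embeds $\Gamma$ in a power of $\Gamma_0$, so $\Gamma\in\V$. Let $\Aut(G)=\Gamma$. Then $A$ is a Sylow $p$-subgroup. By Proposition~\ref{prop:sylow}, it suffices to find, for each $\chi\ne0$, a vertex $w$ with $A_w\subseteq\ker\chi$.

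Choose a vertex $v$ moved by $N_\chi$. Since $N_\chi$ is normal, we may replace $v$ by a translate so that $A_v$ is a Sylow $p$-subgroup of $\Gamma_v$. Then the projection $\Gamma\to A$ maps $\Gamma_v$ onto $A_v$. Take $x\in N_\chi$ with $w=xv\ne v$, and let $a\in A_w$. The element $x^{-1}ax\in\Gamma_v$ projects to $a$, so $a\in A_v$ and $x^{-1}axa^{-1}\in\Gamma_v\cap N_\chi$. If $\chi(a)\ne0$, then $y\mapsto y^{-1}aya^{-1}$ is a bijection of $N_\chi$ that maps $\Gamma_v\cap N_\chi$ onto itself. This would give $x\in\Gamma_v$, a contradiction.
\end{proof}

\section{The classification}\label{sec:class}

We now combine the three preceding sections and compute $d(\V)$ in some cases.

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Graphs of maximum degree at most $d(\V)$ are $\End$-universal for $\V$. This follows from~\cite{HN73} if $\V$ consists of groups, from~\cite{HP65} if $d(\V)=\infty$, and from Theorem~\ref{teo:upper} otherwise.

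Conversely, each such graph is forced by a member of $\V$. If $\V$ contains a monoid that is not a group, this is Theorem~\ref{teo:lower}. Otherwise it follows from Theorem~\ref{teo:groups}, since $\End(G)\cong\Gamma$ implies $\Aut(G)\cong\Gamma$ for a group $\Gamma$. So an $\End$-universal class closed under topological minors contains all these graphs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hierarchy}]
If $\V$ consists of abelian groups, use~\cite{HN73} and Proposition~\ref{prop:abelian}. Otherwise apply Theorem~\ref{teo:main}, noting for (ii) that every graph is a minor of a subcubic graph.
\end{proof}

Inverse monoids do not form a pseudovariety, but our construction stays within them.

\begin{corol}\label{cor:inverse}
Every graph is forced by a commutative inverse monoid, and also by an aperiodic inverse monoid.
\end{corol}
\begin{proof}
Apply Proposition~\ref{prop:force} to $M=\mathbb Z_p^0$ and to $M=B_k^1$, with $p$ and $k$ large. Being commutative, aperiodic or inverse passes from $M$ to $M[\Lambda]$.
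\end{proof}

The first two rows of the table in the introduction follow from the next proposition. Its proof uses orbital digraphs of monoid actions, for which see Steinberg~\cite{S10}.

\begin{prop}\label{prop:nilpotent}
Suppose that $\V$ does not consist of groups, that $B_2^1\notin\V$, and that all groups in $\V$ are nilpotent. Then $d(\V)=1+\sup(\{2\}\cup\{p\text{ prime}\mid\mathbb Z_p\in\V\})$.
\end{prop}
\begin{proof}
The simple groups in $\V$ have prime order, and $\mu(\mathbb Z_p)=p$. Let $C$ be a primitive subset of a member of $\V$ with $|C|\ge3$, and let $T=\{m\mid mC\subseteq C\}$. We show that $|C|$ is a prime $p$ with $\mathbb Z_p\in\V$.

Choose distinct $a,b\in C$ with $T(a,b)\subseteq C\times C$ minimal, and let $R$ be the strong orbit of $(a,b)$. By minimality and Lemma~\ref{lem:brandt}(ii), each element of $T$ maps $R$ into $R$ or into the diagonal. By primitivity, $R$ is a weakly connected digraph on $C$. So the elements of the second kind are constant on $C$. Those of the first kind form a submonoid $T'$.

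Let $e$ be an idempotent in the minimal ideal of $T'$. Then $K=eT'e$ is a group acting on $eC$, and $eR$ is a single $K$-orbit of pairs. For distinct $x,y\in eC$, primitivity links any two elements of $eC$ by pairs $\{mx,my\}$ with $m\in T'$. Applying $e$ links them by pairs $\{gx,gy\}$ with $g\in K$. So $K$ preserves no non-trivial relation on $eC$. As $K$ is nilpotent, either it acts trivially and $|eC|=2$, or it acts as a regular $\mathbb Z_p$. Accordingly, $eR$ is a single arc or a directed cycle.

Any two homomorphisms from a weakly connected digraph to $eR$ thus differ by a rotation. So all the maps $em$ with $m\in T'$ have the same kernel on $C$ as $e$. This kernel is therefore $T$-invariant, and it is not $C\times C$. Hence $e$ is injective on $C$, so $C=eC$ and $|C|=p$.
\end{proof}

Nilpotency cannot be dropped, as the last row of the table shows.

\begin{example}
Let $F$ consist of $n$ triangles with one common vertex. Let $M$ consist of the identity, the constant maps on $V(F)$, and the homomorphisms from $F$ onto its triangles. This is a monoid in which every element permutes its own image. So it is completely regular, and its subgroups embed in $S_3$. Any two distinct vertices can be mapped by an element of $M$ to the ends of any given edge. Since $F$ is connected, the $2n+1$ constant maps form a primitive set.
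\end{example}

\section{Comments}

Theorem~\ref{teo:main} concerns pseudovarieties, and it does not determine the graphs forced by one given monoid. Some closure assumption is needed. For example, the endomorphism monoid of the edgeless graph on $n$ vertices has a primitive subset of size $n$, namely the constant maps. It would be interesting to know whether closure under submonoids and products is enough for the equivalence of the two graph conditions in Corollary~\ref{cor:hierarchy}(i). Our proofs use homomorphic images both in Lemma~\ref{lem:chain} and in the definition of $M[\Lambda]$.

Proposition~\ref{prop:nilpotent} evaluates $d(\V)$ when the subgroups are nilpotent. In general, we do not know whether $d(\V)$ can be computed from a monoid that generates $\V$.

Finally, the groups in Theorem~\ref{teo:groups} are very large compared with $t$, especially in Case~2, which uses the grid theorem. How large a complete minor can be forced by a group of order at most $n$ in a fixed non-abelian pseudovariety?

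\end{document}
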